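\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[vcentermath]{youngtab}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{nonexample}[thm]{Non-Example}
\newtheorem{problem}{Problem}
\def\a{\alpha}

\title{Support Equalities for Ribbons by Counting Boxes and Columns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 2017, Gaetz, Hardt, and Sridhar showed that if every three rows of a ribbon
satisfy the strict triangle inequality, then its Schur support does not depend
on the order of its rows. We give a short proof, by determining the support of
every ribbon whose rows have length at least two. The same description yields
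their theorem on swapping adjacent rows and their necessary condition for the
support to be independent of the order. It also proves their conjecture that
this condition is sufficient.
\end{abstract}

\maketitle

\section{Introduction}

Deciding which Schur functions occur in a given skew Schur function is delicate
even for ribbons. McNamara and van Willigenburg \cite{MvW} found this set, the
\emph{Schur support}, for equitable ribbons. By a theorem of McNamara
\cite{McN}, ribbons with equal supports have the same row lengths up to order.
A ribbon is said to have \emph{full equivalence class} when, conversely, all
orderings of its rows give the same support.

In \cite{GHS}, M.~Gaetz, W.~Hardt, and S.~Sridhar prove that the strict triangle
inequality on the row lengths forces full equivalence class. Their proof swaps
two rows of a Littlewood-Richardson tableau with an $R$-matrix and then restores
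semistandardness through a long sequence of cases. They also give a necessary
condition and conjecture that it is sufficient.

In \cite{AM}, O.~Azenhas and R.~Mamede describe the support by linear
inequalities when the rows, each of length at least two, are in monotone order.
They start from a tableau supplied by the dominance order and create its missing
descents by a rotation procedure. For other orders of the rows they obtain
necessary inequalities, and they point out that sufficiency would imply the
conjecture of \cite{GHS}.

Here we describe the support for every order of the rows
(Theorem~\ref{thm:support}). Inequalities of the kind we use, the inclusion of
disconnected shapes, and the plan of creating missing descents all appear in
\cite{AM}. Our simplification comes from the fact that the components of a
disconnected shape may be reordered. This lets us build a ribbon one joint at a
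time, so that only one descent is ever missing and it involves the two largest
entries. The only results we quote are the Littlewood-Richardson rule and the
dominance criterion for Kostka numbers.

Section~\ref{sec:prelim} sets up the notation. In Section~\ref{sec:suff}, we
determine the support and read off the sufficient condition of \cite{GHS}. In
Section~\ref{sec:nec}, we deduce their necessary condition together with its
conjectured converse, of which we know no earlier proof.

\section{Preliminaries} \label{sec:prelim}

We first recall the shapes and tableaux that we need, and then introduce the
inequalities that will describe the support.

\subsection{Partitions and Tableaux}

Rows are numbered from the top, and partitions are padded with zeros. We write
$e_r$ for the $r^{th}$ unit vector, so that $\nu+e_r$ is $\nu$ with one more box
in row $r$. A skew shape $\nu/\lambda$ is a \emph{horizontal strip} if it has at
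most one box in each column, that is, if $\nu_r\ge\lambda_r\ge\nu_{r+1}$ for all
$r$. A \emph{semistandard Young tableau} (SSYT) has weakly increasing rows and
strictly increasing columns. It has \emph{content} $\a$ if each $i$ occurs
$\a_i$ times.

A partition $\nu$ \emph{dominates} a composition $\a$ of the same size if, for
every $k$, the sum $\nu_1+\cdots+\nu_k$ is at least the sum of the $k$ largest
parts of $\a$. The following fact is classical; see \cite[Sect.~2.2]{Ful}.

\begin{prop} \label{prop:kostka}
An SSYT of shape $\nu$ and content $\a$ exists if and only if $\nu$ dominates
$\a$.
\end{prop}

\subsection{Ribbons and Broken Ribbons}

A \emph{broken ribbon} $\a$ is given by row lengths $\a_1,\ldots,\a_m$ and a
subset of $\{1,\ldots,m-1\}$, whose elements are called \emph{joints}. It is the
skew shape in which rows $i$ and $i+1$ share exactly one column if $i$ is a
joint, and no column otherwise. It is a \emph{ribbon} if all of $1,\ldots,m-1$
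are joints. As in \cite{GHS}, we assume throughout that
\[
\a_i\ge 2 \quad\text{for all } i,
\]
and we put $n=\a_1+\cdots+\a_m$.

The \emph{support} $[\a]$ is the set of partitions $\nu$ for which $s_\nu$ occurs
in the skew Schur function of $\a$. That function is the product of the skew
Schur functions of the connected components, so \emph{reordering the components
of $\a$ does not change $[\a]$}.

For a ribbon $\a$ and $\pi\in S_m$, let $\a_\pi$ be the ribbon with row lengths
$\a_{\pi^{-1}(1)},\ldots,\a_{\pi^{-1}(m)}$. Thus $\a$ has full equivalence class
when $[\a_\pi]=[\a]$ for all $\pi$.

\subsection{Descents}

We call $i$ a \emph{descent} of an SSYT if some $i$ lies in a strictly higher row
than some $i+1$. An \emph{$\a$-tableau} is an SSYT of straight shape and content
$(\a_1,\ldots,\a_m)$ in which every joint of $\a$ is a descent. The next
statement is a standard form of the Littlewood-Richardson rule (see
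\cite{Ges,MvW,AM}); we include the translation.

\begin{prop} \label{prop:LR}
For a broken ribbon $\a$, we have $\nu\in[\a]$ if and only if there is an
$\a$-tableau of shape $\nu$.
\end{prop}

\begin{proof}
By the Littlewood-Richardson rule \cite[Ch.~5]{Ful}, $\nu\in[\a]$ if and only if
$\a$ has a semistandard filling $F$ of content $\nu$ with the Yamanouchi
property: for all $r$ and $i$, the number of $(r+1)$'s in the first $i$ rows is
at most the number of $r$'s in the first $i-1$ rows.

Among fillings with weakly increasing rows, those $F$ of shape $\a$ and content
$\nu$ correspond bijectively to those $T$ of shape $\nu$ and content $\a$: each
$r$ in row $i$ of $F$ gives an $i$ in row $r$ of $T$. The Yamanouchi property of
$F$ says exactly that the columns of $T$ strictly increase. The column of $F$ at
a joint $i$ strictly increases exactly when the least entry of row $i$ is smaller
than the greatest entry of row $i+1$, that is, when $i$ is a descent of $T$.
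\end{proof}

\subsection{Box and Column Inequalities}

Let $I\subseteq\{1,\ldots,m\}$ be a set of rows of $\a$. The numbers of boxes and
of columns that these rows occupy are
\[
b(I)=\sum_{i\in I}\a_i,
\qquad
c(I)=b(I)-\#\{\text{joints } i : i\in I \text{ and } i+1\in I\}.
\]
We call $I$ an \emph{$r$-set} of $\a$ if it omits exactly $r-1$ rows.

\begin{defn}
A partition $\nu$ of $n$ is \emph{admissible} for $\a$ if, for every $r\ge1$ and
every $r$-set $I$,
\begin{align}
\nu_r+\nu_{r+1}+\cdots &\le b(I), \tag{B}\label{B}\\
\nu_r &\le c(I). \tag{C}\label{C}
\end{align}
\end{defn}

Together, the inequalities \eqref{B} say that $\nu$ dominates $\a$. Note that
\eqref{C} follows from \eqref{B} when $|I|\le1$, and that admissibility is
unaffected by reordering components.

Let $\a^-$ be the broken ribbon obtained by deleting the last row of $\a$. If $I$
is an $r$-set of $\a^-$, then $I\cup\{m\}$ is an $r$-set of $\a$, and
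\begin{equation} \label{eq:last}
c(I\cup\{m\})-\a_m=
\begin{cases}
c(I)-1 & \text{if $m-1\in I$ and $m-1$ is a joint of $\a$,}\\
c(I) & \text{otherwise.}
\end{cases}
\end{equation}

\section{A Sufficient Condition} \label{sec:suff}

Our goal in this section is the following theorem of Gaetz, Hardt, and Sridhar.

\begin{thm}[{\cite[Cor.~3.4 and Thm.~3.3]{GHS}}] \label{thm:main}
Let $\a$ be a ribbon with $m\ge3$ rows.
\begin{enumerate}
\item[(a)] If $\a_k<\a_p+\a_q$ for all distinct indices $k,p,q$, then $\a$ has
full equivalence class.
\item[(b)] Suppose that $\a_i>\a_{i+1}$, and that either $i=1$ or
$\a_i<\a_{i-1}+\a_{i+1}$. Then $[\a]\subseteq[\a_{(i\;i+1)}]$.
\end{enumerate}
\end{thm}

Both parts will follow quickly from a description of the support.

\begin{thm} \label{thm:support}
The support of a broken ribbon $\a$ is the set of partitions that are admissible
for $\a$.
\end{thm}

We need two lemmas. The first is the easy half of Theorem~\ref{thm:support}. The
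second lifts a copy of the largest entry out of the bottom row of a tableau.

\begin{lem} \label{lem:easy}
Every $\nu\in[\a]$ is admissible for $\a$.
\end{lem}

\begin{proof}
Propositions \ref{prop:kostka} and \ref{prop:LR} give \eqref{B}. To prove
\eqref{C} for an $r$-set $I$, discard every joint $i$ with
$\{i,i+1\}\not\subseteq I$. This preserves $c(I)$, and $\nu$ stays in the support
by Proposition~\ref{prop:LR}. After reordering components, we may assume that
$I=\{1,\ldots,m-r+1\}$. In an $\a$-tableau of shape $\nu$, each of the first
$\nu_r$ columns has at least $r$ entries, so its top entry belongs to $I$. But for
each joint $i$, some $i+1$ lies below the first row. Hence the first row has at
most $c(I)$ entries from $I$.
\end{proof}

\begin{lem} \label{lem:lift}
Assume Theorem~\ref{thm:support} for broken ribbons with fewer than $m$ rows, and
let $\a$ have $m$ rows. Let $\ell\ge2$, and let $\nu\in[\a]$ have at most $\ell$
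rows, with $\nu_{\ell-1}>\nu_\ell$. If $\nu_\ell<c(I)$ for every $\ell$-set $I$
containing $m$, then some $\a$-tableau of shape $\nu$ has an $m$ above row
$\ell$.
\end{lem}

\begin{proof}
We induct on $m$; for $m=1$, all entries lie in the first row. Take any
$\a$-tableau of shape $\nu$, and suppose that all of its $m$'s lie in row $\ell$.
Deleting them shows that $\mu=\nu-\a_me_\ell$ belongs to $[\a^-]$, so $\mu$ is
admissible for $\a^-$. Move one box down, setting
$\lambda=\mu-e_{\ell-1}+e_\ell$. Since
$\lambda_{\ell-1}\ge\nu_\ell>\lambda_\ell$, this is a partition, and
$\nu/\lambda$ is a horizontal strip meeting both row $\ell-1$ and row $\ell$.

The move increases the left sides of \eqref{B} and \eqref{C} only for $r=\ell$,
where both become $\lambda_\ell$. For every $\ell$-set $I$ of $\a^-$, the
hypothesis and \eqref{eq:last} give
\begin{equation} \label{eq:lift}
\lambda_\ell=\nu_\ell+1-\a_m\le c(I\cup\{m\})-\a_m\le c(I).
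\end{equation}
As $c(I)\le b(I)$, the partition $\lambda$ is admissible for $\a^-$, so there is
an $\a^-$-tableau of shape $\lambda$. If $m-1$ is a joint of $\a$, then the last
inequality in \eqref{eq:lift} is strict whenever $m-1\in I$, so by induction we
can choose this tableau with an $m-1$ above row $\ell$. Filling $\nu/\lambda$
with $m$'s gives the required $\a$-tableau.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:support}]
By Lemma~\ref{lem:easy}, it remains to find an $\a$-tableau of a given admissible
shape $\nu$. We induct on $m$ and, for fixed $m$, on the number of joints. If
there are no joints, Proposition~\ref{prop:kostka} applies. Otherwise, reorder
the components so that $m-1$ is a joint. Discarding this joint only weakens
\eqref{C}. By induction, there is an SSYT $T$ of shape $\nu$ and content $\a$ in
which every joint other than $m-1$ is a descent. We may assume that $m-1$ is not
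a descent, so that no $m-1$ is in a higher row than any $m$. Let $\ell$ be the
number of rows of $\nu$. Then $\ell\ge2$, because
$\nu_1\le c(\{1,\ldots,m\})<n$.

\smallskip
\noindent\emph{Case 1: the $m$'s occupy more than one row.}
Exchange the leftmost of the highest $m$'s with the rightmost of the highest
$(m-1)$'s. No column of $T$ contains both $m-1$ and $m$, so the result is an
SSYT, and $m-1$ is now a descent. Since $\a_{m-1}\ge2$, the lowest row containing
an $m-1$ has not changed. Thus no descent is lost, and we have an $\a$-tableau.

\smallskip
In the other two cases, all the $m$'s lie in a single row $r$. Deleting them
shows that $\mu=\nu-\a_me_r$ belongs to $[\a^-]$. For every $r$-set $I$ of $\a^-$
containing $m-1$, we have $\nu_r\le c(I\cup\{m\})$, so \eqref{eq:last} gives
\begin{equation} \label{eq:slack}
\mu_r<c(I).
\end{equation}

\smallskip
\noindent\emph{Case 2: $r=\ell$.}
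By \eqref{eq:slack}, Lemma~\ref{lem:lift} applies to $\a^-$ and $\mu$. It gives an
$\a^-$-tableau of shape $\mu$ with an $m-1$ above row $\ell$. Putting the $m$'s
back in row $\ell$ produces an $\a$-tableau.

\smallskip
\noindent\emph{Case 3: $r<\ell$.}
We claim that \eqref{eq:slack} also holds for an $r$-set $I$ of $\a^-$ that omits
$m-1$. Such an $I$ is an $(r-1)$-set of $(\a^-)^-$. No $m-1$ or $m$ lies above
row $r$, so the $(\a^-)^-$-tableau formed by the entries $1,\ldots,m-2$ of $T$
contains all of row $r-1$. Lemma~\ref{lem:easy} therefore gives
$c(I)\ge\nu_{r-1}>\mu_r$, as claimed.

Now move one box up, setting $\lambda=\mu+e_r-e_\ell$. Since
$\nu_r>\lambda_r>\mu_r\ge\nu_{r+1}$, this is a partition, and $\nu/\lambda$ is a
horizontal strip meeting both row $r$ and row $\ell$. The partition $\mu$ is
admissible for $\a^-$. Moving a box up preserves \eqref{B}, and it preserves
\eqref{C} by \eqref{eq:slack}. By induction, there is an $\a^-$-tableau of shape
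$\lambda$. Filling $\nu/\lambda$ with $m$'s gives either an $\a$-tableau or a
tableau covered by Case~1.
\end{proof}

\begin{example}
Take the ribbon $\a=(3,3,2,2)$ and $\nu=(5,5)$. The tableau on the left lacks only
the descent $3$, and falls under Case~2.
\[
\young(11122,23344)\qquad\longrightarrow\qquad\young(11123,22344)
\]
Lemma~\ref{lem:lift} changes the shape filled by the $1$'s and $2$'s from $(5,1)$
to $(4,2)$, which makes room for a $3$ in the first row.
\end{example}

The triangle inequality enters only through the next observation.

\begin{lem} \label{lem:triangle}
Let $\nu$ dominate $\a$. Suppose that an $r$-set $I$ contains distinct rows $p$
and $q$, and omits a row $k$ with $\a_k<\a_p+\a_q$. Then $\nu_r\le c(I)$.
\end{lem}

\begin{proof}
All rows have length at least two, so
$\a_k\le\a_p+\a_q-1\le b(I)-2|I|+3$. Applying \eqref{B} to the $(r-1)$-set
$I\cup\{k\}$, we get
\[
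2\nu_r\le\nu_{r-1}+\nu_r\le b(I)+\a_k\le 2\bigl(b(I)-|I|+1\bigr)+1\le 2c(I)+1.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) By Lemma~\ref{lem:triangle}, dominance implies \eqref{C} whenever
$2\le|I|<m$, and we have noted that it does so when $|I|\le1$. Only
$I=\{1,\ldots,m\}$ remains, so Theorem~\ref{thm:support} gives
\begin{equation} \label{eq:full}
[\a]=\{\nu : \nu \text{ dominates } \a \text{ and } \nu_1\le n-m+1\}.
\end{equation}
Neither the hypothesis nor the right side depends on the order of the rows.

(b) Let $\beta=\a_{(i\;i+1)}$ and $\nu\in[\a]$, and let subscripts indicate the
ribbon in which $c$ is computed. Since $\nu$ dominates $\beta$, it suffices to
show that $\nu_r\le c_\beta(I)$ for each $r$-set $I$. If $i\notin I$ or
$i+1\in I$, then $\nu_r\le c_\a(I)\le c_\beta(I)$. So suppose that $i\in I$ and
$i+1\notin I$. If $i-1\in I$, apply Lemma~\ref{lem:triangle} to $\beta$ with
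$(p,q,k)=(i-1,i,i+1)$. If not, then $i$ has no neighbor in $I$, and replacing $i$
by $i+1$ gives an $r$-set $I'$ with $\nu_r\le c_\a(I')\le c_\beta(I)$.
\end{proof}

\section{A Necessary and Sufficient Condition} \label{sec:nec}

Theorem~\ref{thm:support} also tells us exactly which ribbons have full
equivalence class. Let $\a$ be a ribbon with $\a_1\ge\cdots\ge\a_m$ and $m\ge3$.
For $1\le j\le m-2$, put
\[
W_j=\sum_{i>j}\a_i-(m-j-2),
\qquad
N_j=\max\Bigl\{k:\sum_{i\le j:\ \a_i<k}(k-\a_i)\le m-j-2\Bigr\}.
\]

\begin{thm} \label{thm:class}
With this notation, the following hold.
\begin{enumerate}
\item[(a)] If $1\le j\le m-2$ and $[\a]=[\a_{(j\;j+1)}]$, then $N_j<W_j$.
\item[(b)] If $N_j<W_j$ for all $1\le j\le m-2$, then $\a$ has full equivalence
class.
\end{enumerate}
\end{thm}

Part (a) is \cite[Thm.~4.1]{GHS}, and part (b) is the converse conjectured there.

\begin{example}
The ribbon $(6,3,3,3)$ is not covered by Theorem~\ref{thm:main}(a). It
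nevertheless has full equivalence class, since $N_1=7<8=W_1$ and $N_2=3<6=W_2$.
\end{example}

\begin{nonexample}
For $\a=(4,2,2,2,2)$, we have $N_1=W_1=6$. The partition $(6,6)$ is admissible for
$(2,4,2,2,2)$. It is not admissible for $\a$, whose last four rows occupy only
five columns.
\end{nonexample}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
We start with two observations. First, the sum defining $N_j$ weakly increases
with $k$. So, as noted in \cite{AM}, the inequality $N_j\ge W_j$ is equivalent to
\begin{equation} \label{eq:N1}
\sum_{i\le j}\max(W_j-\a_i,0)\le m-j-2.
\end{equation}
Adding $\a_1+\cdots+\a_j+W_j$ to both sides turns this into
\begin{equation} \label{eq:N2}
\sum_{i\le j}\max(\a_i,W_j)+W_j\le n.
\end{equation}
Second, in any permutation of $\a$, a $(j+1)$-set $I$ has $m-j$ rows, so
\begin{equation} \label{eq:W}
c(I)\ge b(I)-(m-j-1)\ge\sum_{i>j}\a_i-(m-j-1)=W_j-1.
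\end{equation}

(a) Suppose that $N_j\ge W_j$, and write $W=W_j$ and $\beta=\a_{(j\;j+1)}$. All
rows have length at least two, so $W\ge\a_{j+1}+m-j$. By \eqref{eq:N1}, it follows
that $\a_j\ge W-(m-j-2)>\a_{j+1}$.

We use a variant of the test partitions in \cite{GHS,AM}. By \eqref{eq:N2}, we
can obtain a partition $\nu$ of $n$ by weakly increasing the first part of
\[
\bigl(\max(\a_1,W),\ldots,\max(\a_j,W),W\bigr).
\]
This $\nu$ dominates $\a$. It is not in $[\a]$, because rows $j+1,\ldots,m$ of
$\a$ occupy only $W-1$ columns. To see that $\nu\in[\beta]$, we check \eqref{C}
for each $r$-set $I$ of $\beta$.
\begin{itemize}
\item If $r>j+1$, then $\nu_r=0$.
\item If $r\le j$, then $\nu_{r+1}+\cdots+\nu_{j+1}\ge(j-r)+W\ge m-r=|I|-1$.
Hence \eqref{B} gives $\nu_r\le b(I)-|I|+1\le c(I)$.
\item If $r=j+1$, then equality in the first step of \eqref{eq:W} requires $I$ to
be an interval. Since $\a_j>\a_{j+1}$, equality in the second step requires
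$I=\{j\}\cup\{j+2,\ldots,m\}$, which is not an interval. Hence
$c(I)\ge W=\nu_r$.
\end{itemize}
Therefore $[\a]\ne[\beta]$.

(b) We show that every permutation $\beta$ of $\a$ has the support given in
\eqref{eq:full}. If not, then by Theorem~\ref{thm:support} some $\nu$ dominating
$\a$ violates \eqref{C} for a set $I$ of rows of $\beta$ with $2\le|I|<m$. This
is a $(j+1)$-set with $1\le j\le m-2$, so $\nu_{j+1}\ge W_j$ by \eqref{eq:W}. Let
$t$ be the number of $i\le j$ with $\a_i>W_j$. Using dominance for the first $t$
parts of $\nu$, we find
\[
n\ge\nu_1+\cdots+\nu_{j+1}\ge\a_1+\cdots+\a_t+(j+1-t)W_j.
\]
This is \eqref{eq:N2}, contradicting $N_j<W_j$.
\end{proof}

\section{Concluding Remarks and Future Work}

By Theorem~\ref{thm:support}, the order of the rows of a ribbon affects its
support only through the least number of columns that a given number of rows can
occupy. The theorem does need rows of length at least two. For the shape with row
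lengths $(2,1,2)$ and both joints, the partition $(3,2)$ satisfies \eqref{B} and
\eqref{C}. It is not in the support, because the shape has a column of length
three. This leaves a natural question.

\begin{problem}
Which inequalities must be added to \eqref{B} and \eqref{C} to describe the
support when rows of length one are allowed?
\end{problem}

\end{document}
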